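\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Circle}{\mathbb{S}^{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tM}{\tilde{M}}

\begin{document}

\title{Floer-Novikov loops and small flux: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Barraud and Gadbled proved that, on a closed monotone symplectic
  manifold, the Floer moduli spaces of a symplectic isotopy with small
  flux generate the Novikov fundamental group of this flux. We give a
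  simpler proof of their theorem. The energy estimates come from one
  integration by parts, and the Floer loops from a parity count in a
  finite graph.
\end{abstract}

\section{Introduction and main statement}

Floer \cite{Floer} recovered the homology of a closed monotone symplectic
manifold from the periodic orbits of a Hamiltonian isotopy. When the
isotopy is only symplectic, the relevant invariant is the Novikov homology
of its flux \cite{Sikorav,LO}. There is a parallel story for the
fundamental group. Barraud \cite{Barraud} treated the Hamiltonian case, a
Novikov fundamental group was introduced in \cite{BGGL}, and Barraud and
Gadbled \cite{BG} showed that Floer moduli spaces generate this group
when the flux is small.

Their proof, the only one we know of, has two parts. The first bounds the
energy of a curve in terms of its depth, using the monotonicity principle
and the Gromov-Schwarz lemma. The second takes the Morse theoretic
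generators of \cite{BGGL} and turns them into Floer loops by a
``crocodile walk'' around $2$ dimensional moduli spaces with corners.

The purpose of this paper is to simplify both parts. For the first, we
differentiate the mean height of the circles of a curve, which handles all
the moduli spaces at once and uses neither of Gromov's lemmas. For the
second, we pass to the universal cover. There the homotopy class of a path
is determined by its ends, so it is enough to connect two vertices in a
graph, and a count modulo $2$ does this. No Morse theory is used, and only
moduli spaces of dimension $0$ and $1$ are compactified.

\medskip

Let $(M^{2n},\omega)$ be closed, connected and monotone, in the sense that
$[\omega]=\nu c_{1}$ on $\pi_{2}(M)$ for some $\nu\geq0$. Let
$\phi=(\phi_{t})$ be a non degenerate symplectic isotopy, generated by a
vector field $X_{t}$, $t\in\Circle=\R/\mathbb{Z}$. With the sign convention of
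\cite[section 2]{BG}, its flux is
$$
a=\Big[-\int_{0}^{1}\omega(X_{t},\cdot)\,dt\Big]\in H^{1}(M;\R).
$$
Assume $a\neq0$. Fix any connected cover $\tM$ on which $a$ vanishes, a
closed form $\alpha$ in the class $a$, and a primitive $f:\tM\to\R$ of
$\alpha$. Writing $\tM^{\leq h}=\{f\leq h\}$, the Novikov fundamental group
is
$$
\pi_{1}(\tM,a)=\varprojlim_{h\to-\infty}\pi_{1}(\tM/\tM^{\leq h}),
$$
where each quotient is based at the collapsed set.

Let $J=(J_{r,t})$, $(r,t)\in[0,1]\times\Circle$, be a family of
$\omega$-compatible almost complex structures such that $J_{0,t}=J_{0}$
does not depend on $t$. As in \cite{BG}, we assume that $J$ is generic,
that is, transversality holds for the moduli spaces below. We measure the
flux by
\begin{equation}\label{eq:kappa}
\kappa(a)=\inf_{[\beta]=a}\ \sup_{c}\
\frac{1}{\ell(c)^{2}}\Big|\int_{c}\beta\circ J_{0}\Big|,
\end{equation}
where $c$ runs over the non constant smooth contractible loops in $M$, and
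$\ell$ is the length for the metric $\omega(\cdot,J_{0}\cdot)$. The group
$\Omega(\phi,J)$ of Floer-Novikov loops and its evaluation map are those of
\cite{BG}, and are recalled in section \ref{sec:loops}.

\begin{theorem}[Barraud-Gadbled]\label{thm:main}
  If the flux is small enough, namely if $\kappa(a)<1$, then the
  evaluation
  $$
  \ev:\Omega(\phi,J)\longrightarrow\pi_{1}(\tM,a)
  $$
  is a surjective group morphism.
\end{theorem}

\begin{remark}
  By lemma \ref{lem:kappa}, $\{\kappa<1\}$ is a neighborhood of $0$ in
  $H^{1}(M;\R)$. It depends only on $(M,\omega,J_{0})$, so the size of the
  isotopy is not restricted. If $J_{0}$ is integrable, then
  $\beta\circ J_{0}$ is closed for every harmonic $1$-form $\beta$, so
  $\kappa=0$ and every non zero flux is allowed.
\end{remark}

\begin{remark}
  The moduli spaces, and the plan of controlling them by an energy/depth
  estimate, are taken from \cite{Barraud,BG}. Our treatment of the
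  holomorphic part of a curve is a form of Wente's inequality
  \cite{Wente}, and proving it one circle at a time is classical, see
  \cite{BC,Topping}. The two parity relations we use are the chain map and
  chain homotopy relations of \cite{PSS}. Floer trajectories were counted
  on covering spaces to study the fundamental group in \cite{OP}.
\end{remark}

\subsection{Moduli spaces}\label{sec:moduli}

An \emph{orbit} $z$ is a contractible $1$-periodic orbit of $X$ in $\tM$
with a capping disc $\bar z$, two discs being identified when they give
the same area and Conley-Zehnder index. Its index is $|z|=\mu_{CZ}(z)+n$.
Points of $\tM$ are given the constant capping.

Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on
$[0,+\infty)$. For each function $\rho$ in the table below, consider the
equation
\begin{equation}\label{eq:floer}
\partial_{s}u+J_{\rho(s),t}(u)\big(\partial_{t}u-\rho(s)X_{t}(u)\big)=0,
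\qquad u:\R\times\Circle\to\tM.
\end{equation}
We only consider solutions of finite energy
$E(u)=\iint|\partial_{s}u|^{2}ds\,dt$, the norm being that of
$\omega(\cdot,J_{\rho(s),t}\cdot)$. They converge to a periodic orbit at an
end where $\rho=1$, and to a point at an end where $\rho=0$. We say that $u$
\emph{goes from $z_{-}$ to $z_{+}$} if these are its limits, and $\omega$
and $c_{1}$ vanish on the sphere $\bar z_{-}\#u\#(-\bar z_{+})$. Such
solutions form the following manifolds, where $\emptyset$ stands for an
unconstrained point.
$$
\begin{array}{l|l|l}
\rho(s)&\text{moduli space}&\text{dimension}\\ \hline
1&\M(z,z')\text{ (modulo translation)}&|z|-|z'|-1\\
\chi(s)&\M(z,\emptyset)&|z|\\
\chi(-s)&\M(\emptyset,z)&2n-|z|\\
\chi(s-R)\chi(-s-R)&\M(\emptyset,\emptyset)\text{ (with $R\geq0$ free)}&2n+1
\end{array}
$$
In the last space, the solutions with $R=0$ are the constant maps.

Let $\gamma:\R\to\tM$ be a smooth path and $\Sigma$ a union of components
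of a regular level set $f^{-1}(h)$. Writing $\gamma$ in place of the left
$\emptyset$ means that we consider pairs $(\tau,u)$ with
$u(-\infty)=\gamma(\tau)$. Writing $\Sigma$ in place of the right
$\emptyset$ means that we require $u(+\infty)\in\Sigma$. By Sard's theorem,
these conditions are transverse for generic $\gamma$ and then for almost
every $h$.

From now on, $y$ always denotes an orbit of index $1$, and $x$ an orbit of
index $0$. Call a set of solutions \emph{bounded} if $E$, and $\tau$ when
it is present, are bounded on it. We use the standard compactness and
gluing theorems in the following form, for transverse data.

\begin{itemize}
\item[(F1)] The spaces $\M(y,x)$, $\M(y,\Sigma)$ and
  $\bigsqcup_{y}\M(\gamma,y)$ have dimension $0$, and their bounded subsets
  are finite.
\item[(F2)] Once the broken solutions are added, which we do without changing
  the notation, $\M(y,\emptyset)$, $\M(\gamma,x)$ and $\M(\gamma,\Sigma)$
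  are $1$ dimensional manifolds with boundaries
  \begin{align}
    \partial\M(y,\emptyset)&=\textstyle\bigsqcup_{x}\M(y,x)\times\M(x,\emptyset),\notag\\
    \partial\M(\gamma,x)&=\textstyle\bigsqcup_{y}\M(\gamma,y)\times\M(y,x),\label{eq:bd1}\\
    \partial\M(\gamma,\Sigma)&=\gamma^{-1}(\Sigma)\ \sqcup\
      \textstyle\bigsqcup_{y}\M(\gamma,y)\times\M(y,\Sigma).\label{eq:bd2}
  \end{align}
  Here $\gamma^{-1}(\Sigma)$ is the locus $R=0$. The quantities $E$, $\tau$
  and $u(+\infty)$ extend continuously to the boundary, and closed bounded
  subsets are compact.
\end{itemize}

See \cite{Floer,PSS}, \cite[section 12.1]{MS} or \cite[section 2]{Barraud},
and \cite{LO} for symplectic vector fields. Monotonicity excludes sphere
bubbles in these dimensions. A global Hamiltonian on $M$ is needed in this
theory only to get an a priori bound on the energy. No such bound is
asserted in (F1) or (F2), and we prove it next.

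\section{Energy/depth estimate}

\begin{lemma}\label{lem:kappa}
  The function $\kappa$ is a finite seminorm on $H^{1}(M;\R)$. In
  particular it is continuous.
\end{lemma}

\begin{proof}
  Only finiteness needs a proof. Using an embedding of $M$ in a Euclidean
  space, write $\beta\circ J_{0}$ as a finite sum of forms $p\,dq$, with
  $p,q\in C^{\infty}(M)$. On a loop $c$ we have $\int_{c}dq=0$, hence
  \[
  \Big|\int_{c}p\,dq\Big|=\Big|\int_{c}\big(p-p(c(0))\big)\,dq\Big|
  \leq\Vert dp\Vert_{\infty}\Vert dq\Vert_{\infty}\,\ell(c)^{2}.\qedhere
  \]
\end{proof}

For the rest of the paper, assume $\kappa(a)<1$ and fix
$0<\epsilon<1-\kappa(a)$.

Since their limits are contractible, all our solutions lift to the
universal cover, and in this section we take $\tM$ to be this cover. Choose
a smooth family $H_{t}:\tM\to\R$, $t\in\Circle$, with
$dH_{t}=-\omega(X_{t},\cdot)$. Define the action of an orbit $z$ and of a
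point $p$ by
$$
\A(z)=\int_{0}^{1}H_{t}(z(t))\,dt-\int\bar z^{*}\omega,
\qquad \A(p)=f(p).
$$

\begin{proposition}\label{prop:estimate}
  There is a constant $B\geq0$ such that, for every $\rho$ in the table and
  every solution $u$ of \eqref{eq:floer} going from $z_{-}$ to $z_{+}$,
  \begin{equation}\label{eq:estimate}
    \epsilon E(u)\leq\A(z_{-})-\A(z_{+})+B.
  \end{equation}
\end{proposition}

\begin{proof}
  Changing $\alpha$ in its class changes $f$ by a bounded function, which
  only affects $B$. So we may assume that
  $|\int_{c}\alpha\circ J_{0}|\leq(1-\epsilon)\ell(c)^{2}$ for all
  contractible loops $c$. Let $u_{s}=u(s,\cdot)$ and
  $$
  e(s)=\int_{0}^{1}|\partial_{s}u|^{2}dt,\qquad
  m(s)=\int_{0}^{1}f(u_{s})\,dt,\qquad
  \mu(s)=\int_{0}^{1}H_{t}(u_{s})\,dt.
  $$
  Equation \eqref{eq:floer} gives
  $|\partial_{s}u|^{2}=\omega(\partial_{s}u,\partial_{t}u)-\rho\,dH_{t}(\partial_{s}u)$,
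  so that $E(u)=\int u^{*}\omega-\int\rho\mu'ds$. Now
  $$
  -\rho\mu'=-\big(\rho\mu+(1-\rho)m\big)'+\theta,
  \quad\text{where}\quad
  \theta=\rho'(\mu-m)+(1-\rho)m'.
  $$
  The function $\rho\mu+(1-\rho)m$ tends to
  $\A(z_{\pm})+\int\bar z_{\pm}^{*}\omega$ at $\pm\infty$, whether $z_{\pm}$
  is an orbit or a point. Moreover
  $\int u^{*}\omega=\int\bar z_{+}^{*}\omega-\int\bar z_{-}^{*}\omega$.
  Therefore
  \begin{equation}\label{eq:identity}
    E(u)=\A(z_{-})-\A(z_{+})+\int_{\R}\theta(s)\,ds.
  \end{equation}
  We bound $\theta$ according to the value of $\rho$, noting that
  $\rho'=0$ wherever $\rho\in\{0,1\}$.

  Where $\rho=1$, we have $\theta=0$.

  Where $\rho=0$, we have $\partial_{s}u=-J_{0}\partial_{t}u$, so
  $\theta=m'=-\int_{u_{s}}\alpha\circ J_{0}$. By the Cauchy-Schwarz
  inequality,
  $$
  |\theta|\leq(1-\epsilon)\,\ell(u_{s})^{2}\leq(1-\epsilon)\,e.
  $$

  There remains the set $\{0<\rho<1\}$, which has measure at most $2$. Let
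  $C$ denote various constants independent of $u$, $\rho$ and $s$. We have
  $|\rho'|\leq C$ and $|m'|\leq C\sqrt{e}$, and \eqref{eq:floer} gives
  $\ell(u_{s})\leq C(1+\sqrt{e})$. The functions $H_{t}-f$ are uniformly
  Lipschitz, since their differentials come from $M$. Their mean
  $\int_{0}^{1}(H_{t}-f)\,dt$ is bounded, since it descends to $M$ by the
  definition of the flux. Comparing $u(s,t)$ with $u(s,0)$, we get
  $|\mu-m|\leq C(1+\ell(u_{s}))$. Hence, for a suitable constant $B$,
  $$
  |\theta|\leq C(1+\sqrt{e})\leq(1-\epsilon)\,e+B/2.
  $$

  Altogether $\int\theta\leq(1-\epsilon)E(u)+B$, and \eqref{eq:identity}
  gives the result.
\end{proof}

\section{Floer-Novikov loops for small flux}\label{sec:loops}

This section recalls the definitions of \cite[section 3]{BG}, in the
language of graphs. The cover $\tM$ is arbitrary again.

\subsection{Steps and loops}

The \emph{depth} of $u\in\M(z,\emptyset)$ is $f(u(+\infty))$. We only
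consider levels $h$ that are regular values of $f$ and of the depth on the
interior of every $\M(y,\emptyset)$, and that are not the depth of an
element of any $\M(x,\emptyset)$. Almost every real number is such a level.

Let $\M(y,\{f\geq h\})\subset\M(y,\emptyset)$ be the set of curves of depth
at least $h$. Lifting these curves to the universal cover from a fixed lift
of $y$, we see from \eqref{eq:estimate} that this set is bounded. By (F2) it
is a compact $1$ dimensional manifold. Its components with non empty
boundary are finitely many arcs, called the \emph{steps} of $y$ relative to
$h$.

\begin{definition}
  Let $G_{h}$ be the following graph. Its vertices are a base point $\star$
  and the curves $v\in\bigsqcup_{x}\M(x,\emptyset)$ of depth greater than
  $h$. Its edges are the steps relative to $h$. An end of a step is
  attached to $\star$ if it has depth $h$, and to $v$ if it is a broken
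  curve $(u,v)$. The group of Floer-Novikov loops relative to $h$ is
  $\Omega_{h}=\pi_{1}(G_{h},\star)$.
\end{definition}

Thus a loop is a word of consecutive oriented steps from the level $h$ to
itself, up to cancellation. For $h'<h$, replace each step relative to $h'$
by the sequence of steps relative to $h$ that it contains, and send the
vertices of depth less than $h$ to $\star$. This defines restriction
morphisms $\Omega_{h'}\to\Omega_{h}$, and
$$
\Omega(\phi,J)=\varprojlim_{h\to-\infty}\Omega_{h}.
$$
The component at level $h$ of an element $w$ of a projective limit is
denoted by $w_{h}$.

\subsection{Evaluation}

The map $u\mapsto u(+\infty)$ induces based maps
$G_{h}\to\tM/\tM^{\leq h}$, hence morphisms
$\ev:\Omega_{h}\to\pi_{1}(\tM/\tM^{\leq h})$. They commute with the
restrictions, and their limit is the morphism $\ev$ of theorem
\ref{thm:main}.

\section{From lines to Floer-Novikov loops}

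A \emph{ray} is a path $[0,+\infty)\to\tM$ along which $f$ tends to
$-\infty$. A \emph{line} is a path $\gamma:\R\to\tM$ along which $f$ tends
to $-\infty$ at both ends. A line defines a loop in each
$\tM/\tM^{\leq h}$, hence a class $[\gamma]\in\pi_{1}(\tM,a)$. The main point
is that this class comes from a Floer-Novikov loop that is not much higher
than $\gamma$.

\begin{proposition}\label{prop:line}
  For every line $\gamma$ contained in $\tM^{\leq k}$, there is
  $w\in\Omega(\phi,J)$ such that $\ev(w)=[\gamma]$ and $w_{h}=1$ for all
  $h>k+2B+1$.
\end{proposition}

\subsection{A parity argument}

The line $\gamma$ lifts to the universal cover. The projection from this
cover to $\tM$ identifies each $\M(y,\emptyset)$ with the corresponding
space for the projected orbit, and preserves the depth. So it maps steps to
steps and loops to loops, compatibly with restriction and evaluation. To
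prove proposition \ref{prop:line}, we may therefore assume that
\emph{$\tM$ is simply connected}. After a uniformly small perturbation,
which does not change $[\gamma]$, we may also assume that $\gamma$ is smooth,
generic, and contained in $\tM^{\leq k+1}$.

A solution going from $\gamma(\tau)$ to an orbit or a point of action at
least $b$ satisfies, by \eqref{eq:estimate},
\begin{equation}\label{eq:bounded}
  0\leq\epsilon E(u)\leq f(\gamma(\tau))-b+B.
\end{equation}
Since $\gamma$ is a line, this bounds both $E(u)$ and $\tau$. By (F1) and
(F2), the set $\bigsqcup_{\A(y)\geq b}\M(\gamma,y)$ is finite for every $b$,
and the manifolds $\M(\gamma,x)$ and $\M(\gamma,\Sigma)$ are compact.

Let $Y$ be the set of orbits $y$ for which $\#\M(\gamma,y)$ is odd, and let
$S_{h}$ be the set of their steps relative to $h$.

\begin{lemma}\label{lem:finite}
  The set $S_{h}$ is finite, and it is empty for $h>k+2B+1$.
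\end{lemma}

\begin{proof}
  If $y$ has a step relative to $h$, then $\A(y)\geq h-B$ by
  \eqref{eq:estimate}. Only finitely many $y\in Y$ satisfy this, and each
  has finitely many steps. If there is one, \eqref{eq:bounded} with
  $b=h-B$ gives $h\leq k+1+2B$.
\end{proof}

\begin{lemma}\label{lem:parity}
  For almost every $h$, the class $[\gamma]_{h}$ is the evaluation of a loop
  in $G_{h}$ that uses only steps from $S_{h}$, each at most once.
\end{lemma}

\begin{proof}
  Take $h$ such that the conditions of section \ref{sec:moduli} are
  transverse. Form a graph $Q$ from $G_{h}$ by keeping only the edges in
  $S_{h}$, and splitting $\star$ into one vertex for each component $N$ of
  $\tM^{\leq h}$. An end $u$ of depth $h$ is now attached to the component
  that contains $u(+\infty)$.

  A compact $1$ dimensional manifold has an even number of boundary
  points. So by \eqref{eq:bd1}, a vertex $v\in\M(x,\emptyset)$ of $Q$ has
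  degree
  $$
  \sum_{y\in Y}\#\M(y,x)\equiv\#\partial\M(\gamma,x)\equiv0\pmod 2.
  $$
  By \eqref{eq:bd2} with $\Sigma=\partial N$, a vertex $N$ has degree
  $$
  \sum_{y\in Y}\#\M(y,\partial N)\equiv\#\gamma^{-1}(\partial N)\pmod 2.
  $$
  Choose $T$ with $f(\gamma(\tau))<h$ for $|\tau|\geq T$, and let $N_{\pm}$
  be the component containing $\gamma(\pm T)$. At each point of
  $\gamma^{-1}(\partial N)$, the line enters or leaves $N$. Hence, if
  $N_{-}\neq N_{+}$, the vertices of odd degree are exactly $N_{-}$ and
  $N_{+}$. Each component of $Q$ is a finite graph, so it has an even number
  of such vertices. It follows that $N_{-}$ and $N_{+}$ are joined in $Q$ by
  a path without repeated edges. If $N_{-}=N_{+}$, take the empty path.

  This path is a loop in $G_{h}$. Evaluate its steps in $\tM$, and fill the
  gap at each visited vertex $N$ by a path inside $N$, so as to get a path
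  from $\gamma(-T)$ to $\gamma(T)$. As $\tM$ is simply connected, it is
  homotopic to $\gamma|_{[-T,T]}$ with fixed ends. Collapsing
  $\tM^{\leq h}$ shows that our loop evaluates to $[\gamma]_{h}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:line}]
  Let $W_{h}\subset\Omega_{h}$ be the set of classes of the loops described
  in lemma \ref{lem:parity}. It is finite by lemma \ref{lem:finite}. For
  $h'<h$, restriction maps $W_{h'}$ into $W_{h}$, because a step relative to
  $h$ lies in at most one step relative to $h'$. So every $W_{h}$ is non
  empty, by lemma \ref{lem:parity}. A projective limit of non empty finite
  sets is non empty, and we pick $w\in\varprojlim W_{h}$. Then
  $\ev(w)=[\gamma]$, and $w_{h}=1$ whenever $S_{h}$ is empty.
\end{proof}

\subsection{Proof of theorem \ref{thm:main}}

We return to an arbitrary cover $\tM$. It remains to see that there are
enough lines, and for this we discard the components of the sublevels that
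contain no ray. Let $U_{h}$ be the union of the other components of
$\tM^{\leq h}$, and $\Pi_{h}=\pi_{1}(\tM/U_{h})$.

As in \cite{BGGL}, rays are obtained from a loop $c$ in $M$ with
$\int_{c}\alpha<0$. From any point, go to $c(0)$ by a shortest path and
then iterate $c$. Any lift of this path is a ray, on which $f$ exceeds its
initial value by at most
$D=\Vert\alpha\Vert_{\infty}(\operatorname{diam}M+\ell(c))$. Hence
$\tM^{\leq h-D}\subset U_{h}\subset\tM^{\leq h}$, and
$$
\pi_{1}(\tM,a)=\varprojlim_{h\to-\infty}\Pi_{h}.
$$

\begin{lemma}\label{lem:generate}
  The group $\Pi_{h}$ is generated by classes of lines. For $h'<h$, the
  kernel of $\Pi_{h'}\to\Pi_{h}$ is normally generated by classes of lines
  contained in $U_{h}$.
\end{lemma}

\begin{proof}
  Triangulate $\tM$ so that the submanifolds $U_{h'}\subset U_{h}$ are
  subcomplexes. For a simplicial pair $(Z,U)$, the group $\pi_{1}(Z/U)$ is
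  generated by the edge paths of $Z$ with both ends in $U$. When $U$ is
  $U_{h}$ or $U_{h'}$, such a path extends to a line by two rays in $U$.
  The pair $(\tM,U_{h})$ gives the first claim. The pair $(U_{h},U_{h'})$
  shows that $\pi_{1}(U_{h}/U_{h'})$ is generated by lines in $U_{h}$.

  Each component of $U_{h}$ contains a ray, so it meets $U_{h'}$. Thus
  $U_{h}/U_{h'}$ is a connected subcomplex of $\tM/U_{h'}$. Collapsing it
  gives $\tM/U_{h}$, and the second claim follows from van Kampen's theorem.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
  Choose levels $h_{0}>h_{1}>\cdots$ tending to $-\infty$. By proposition
  \ref{prop:line} and lemma \ref{lem:generate}, $\Omega(\phi,J)$ maps onto
  each $\Pi_{h_{j}}$. The normal subgroup
  $$
  K_{j}=\{w\in\Omega(\phi,J):\ w_{h}=1\text{ for all }h>h_{j}+2B+1\}
  $$
  therefore has a normal image in $\Pi_{h_{j+1}}$. By proposition
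  \ref{prop:line}, this image contains the classes of all lines in
  $U_{h_{j}}$. By lemma \ref{lem:generate}, it contains the kernel of
  $\Pi_{h_{j+1}}\to\Pi_{h_{j}}$.

  Given $g\in\pi_{1}(\tM,a)$, we can thus choose inductively
  $w^{0},w^{1},\ldots$ in $\Omega(\phi,J)$ such that $\ev(w^{j})$ and $g$
  agree in $\Pi_{h_{j}}$, and $w^{j+1}\in w^{j}K_{j}$. For each level $h$,
  the sequence $(w^{j}_{h})_{j}$ is eventually constant, and its final values
  define an element $w\in\Omega(\phi,J)$. For $j$ large we have
  $w_{h}=w^{j}_{h}$ and $U_{h_{j}}\subset\tM^{\leq h}$, so
  $\ev(w)_{h}=\ev(w^{j})_{h}=g_{h}$. Hence $\ev(w)=g$.
\end{proof}

\end{document}
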